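\documentclass[10pt]{iopart}
\usepackage{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\paper{Polynomial-time attacks on neural cryptography with queries}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Key exchange by tree parity machines with queries has resisted the
  attacks tested so far: their success probability decays exponentially
  with the synaptic depth $L$. We prove that this protection fails for
  large networks. If the partners approach each other on the time scale
  $L^2$, a passive attacker with polynomial effort succeeds with
  probability tending to one. The published query generator reveals the
  hidden units to a linear filter. If the queries are sampled uniformly
  instead, a probabilistic attack reaches the same overlap as the
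  partners. For these queries, three hidden units and local fields
  $H\ge0.36L$ we also prove synchronization, so that no assumption on
  the dynamics remains.
\end{abstract}

\begin{indented}
\raggedright
\item \textbf{Keywords:} neural cryptography, on-line learning,
  reflected random walks, rigorous results
\end{indented}

\section{Introduction}

In neural cryptography \cite{KKK} two partners A and B obtain a common
key by training neural networks on each other's public outputs. The
weights perform bounded random walks and finally coincide. An attacker E
hears every message, but her network has no influence on the partners.
The protocol is useful only if this handicap keeps her from
synchronizing.

Klimov, Mityagin and Shamir \cite{KMS} proposed geometric, genetic and
probabilistic attacks and broke the original parameters. Simulations
then indicated a remedy \cite{MPKK}. For networks with $N$ inputs per
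hidden unit and synaptic depth $1\ll L\ll\sqrt N$, synchronization takes
a time of order $L^2\ln N$, whereas the success probability $P_E$ of the
geometric attack falls like $\rme^{-yL}$. A majority attack overcame
this decay for Hebbian learning with random inputs \cite{SKMKK}. Ruttor,
Kinzel and Kanter \cite{RKK} answered with queries, which are inputs
chosen to have a prescribed local field $H=\alpha L$. For three hidden
units they found synchronization above $\alpha\approx0.36$ and an
exponentially small success of the majority attack below
$\alpha\approx0.38$.

Later work supported the conclusion that a large $L$ gives any level of
security. The genetic attack needs exponentially many networks, and
queries improved security against all three attacks compared in
\cite{RKNK}. The failure of attackers was traced to a fixed point of
their overlap below one \cite{Dyn,Thesis}. Seoane and Ruttor \cite{SR}
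broke a related binary protocol with a probabilistic attack. They left
the case of tree parity machines open and expected the exponential law
to persist.

Here we show analytically that suitable attacks on the protocol with
queries achieve $P_E\to1$ for $L\to\infty$. They cost $O(L)$ times the
work of a partner. The first exploits a leak in the query generator of
\cite{RKK}. Since that generator could be replaced, the second is
directed against ideal queries, which are uniformly random apart from
their local field. It gives E the same overlap with B as A has. Thus
interaction brings no advantage on the time scale $L^2$.

The second attack adapts the probabilistic attack of \cite{KMS} to
queries, in the spirit of Bayesian on-line learning \cite{Opper}. Its
analysis is guided by a principle known from attacks with unlimited
computing time: two partners become independent once enough public
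information is fixed \cite{IR}. What is new is the proof that a cheap
on-line rule preserves enough of this independence. The description of
the weights by coupled random walks goes back to \cite{KMS,RZ,RRK}.

Our results are asymptotic and require $N=L^\kappa$, with $\kappa>2$ for
ideal queries and $\kappa>5$ for the published ones. They do not
contradict the simulations cited above, which concern other attacks.

\section{Neural cryptography}

A tree parity machine has $K\ge2$ hidden units with inputs
$x_{k,j}=\pm1$ and weights $w_{k,j}\in\{-L,\dots,L\}$, where
$j=1,\dots,N$. It computes $\sigma_k=\sgn(\bi{w}_k\cdot\bi{x}_k)$, with
$\sgn0=1$, and publishes $\tau=\prod_k\sigma_k$. All initial weights are
independent and uniform. Under the Hebbian rule A's weights obey
\begin{equation}\label{update}
  w^A_{k,j}(t+1)=[\,w^A_{k,j}(t)+a_k(t)\,\xi_{k,j}(t)\,],
  \qquad \xi_{k,j}=\tau^Ax_{k,j},
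\end{equation}
where $[\,\cdot\,]$ clips to $[-L,L]$ and
$a_k=\ind\{\sigma^A_k=\tau^A=\tau^B\}$ indicates a \emph{move}. B's
moves $b_k$ are defined likewise. E's network also obeys \eref{update},
with moves $e_k\in\{0,1\}$ of her choice. The anti-Hebbian and random
walk rules replace $\tau^A$ in $\xi$ by $-\tau^A$ or $1$. All proofs
below apply to them too.

Let $t_\mathrm{sync}$ be the first time at which A and B have equal
weights. As usual \cite{MPKK,SKMKK,RKNK}, $P_E$ is the probability that
E knows at least 98\% of the weights at that time. We fix $K$, $\alpha$
and $\kappa>2$, put $N=\lceil L^\kappa\rceil$, and follow the process up
to time $T=\lceil L^2\ln^2L\rceil$. An event holds \emph{with high
probability} if its probability tends to one as $L\to\infty$. The
letters $c,C$ denote positive constants independent of $L$. With
$n=2L+1$ and $Q=L(L+1)/3$, overlaps and normalized fields are
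\begin{equation}
  \rho_k^{AB}=\frac{\bi{w}_k^A\cdot\bi{w}_k^B}{NQ},\qquad
  h_k^A=\frac{\bi{w}_k^A\cdot\bi{x}_k}{\sqrt{NQ}} .
\end{equation}

We compare the weights with \emph{free walks} $W^a,W^b$. These obey
\eref{update} for fixed sequences $a,b$ and a common sequence of
independent fair signs $\xi(t)$. They have independent uniform starting
points, and each of them stays uniform. Their overlap and distance are
\begin{equation}
  \Gamma_t=\av{W^a(t)W^b(t)}/Q,\qquad
  D_t=\av{(W^a(t)-W^b(t))^2}^{1/2}/L ,
\end{equation}
so that $L^2D_t^2=2Q(1-\Gamma_t)$.

A free walk forgets its starting point at most exponentially fast. The
simple random walk $\sum a\xi$ remains in $[-L/2,L/2]$ until time $t$
with probability at least $\rme^{-C(1+t/L^2)}$. In that case all
starting points in this interval are translated rigidly. Hence, with a
larger $C$,
\begin{equation}\label{private}
  \av{\mathrm{Var}(W^a(t)\,|\,\xi)}\ge\lambda_tQ,\qquad
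  1-\Gamma_t\ge\lambda_t,\qquad \lambda_t=\rme^{-C(1+t/L^2)} .
\end{equation}

\section{Queries}

The partners ask in turn. For each hidden unit the asking partner draws
an independent fair sign $\sigma$ and then an input with
$\bi{w}\cdot\bi{x}\approx\sigma H\sqrt N$, where $H=\alpha L$. We omit
the index $k$ where possible and consider two generators.
\begin{itemize}
\item \emph{Layered queries} are those of \cite{RKK}. The sums
  $S_l=\sum_{j:|w_j|=l}\sgn(w_j)x_j$ are fixed in the order
  $l=L,\dots,1$. Each is a nearest admissible integer to
  $(\sigma H\sqrt N-\sum_{i>l}iS_i)/l$. Given these sums, $\bi{x}$ is
  uniform. For this generator we assume $\kappa>5$.
\item \emph{Uniform queries} are drawn uniformly from all inputs with
  $\bi{w}\cdot\bi{x}=\sigma\ell$. Here $\ell$ is an integer nearest to
  $H\sqrt N$ with the parity of $\sum_jw_j$.
\end{itemize}
We set $\eta=L^{(3-\kappa)/2}\ln^2L$ for layered queries and
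$\eta=L^{(2-\kappa)/2}\ln^2L$ for uniform queries or random inputs. A
weight vector is \emph{regular} if its empirical distribution is within
total variation distance $\eta$ of the uniform one. \ref{app:q} shows
that, for regular weights, the density of a query with respect to random
inputs is at most $\rme^{CL\ln L}$ (layered) or $\rme^{C\ln L}$
(uniform). This lets us remove all correlations between inputs, weights
and moves.

\begin{lemma}\label{free}
  For each $t\le T$ fix at most $\rme^T$ functions of
  $(W^a(t),W^b(t),\xi(0),\dots,\xi(t-1))$, bounded by one. With high
  probability, for all these functions, all units and any given pair of
  networks, the average over $j$ is within $\eta$ of the expectation for
  free walks with the moves actually made.
\end{lemma}

\noindent\emph{Proof.} Add the indicators of the $2^n$ sets of weight
values for both partners. Their weights are then regular until the first
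violation. For random inputs and fixed sequences $a,b,\tau^A$ the $N$
components are independent. Hoeffding's inequality and a union bound
over functions, times and the at most $8^T$ sequences bound the
probability of a violation for \emph{any} sequence by
$\rme^{CT-N\eta^2/2}$. Up to the first violation, queries multiply
probabilities by at most $\rme^{CTL\ln L}$ or $\rme^{CT\ln L}$,
respectively. In both cases the exponent is $o(N\eta^2)$.
\hfill\opensquare\medskip

From now on we stop the process at the first violation. This changes
probabilities by $o(1)$. The next two lemmas describe one step,
conditioned on the past, and are proved in \ref{app:q}.

\begin{lemma}\label{gauss}
  Take the asking partner's vector $\bi{w}$ and finitely many other
  vectors in $[-L,L]^N$, and let all overlaps converge. For a uniform
  query the normalized fields converge in law to a centred Gaussian
  vector with these overlaps as covariances, conditioned on the field of
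  $\bi{w}$ being $\sigma h_0$, where $h_0=\sqrt3\,\alpha$.
\end{lemma}

For random inputs this holds without conditioning, by the central limit
theorem. By compactness, the Gaussian law gives the expectation of a
bounded, almost surely continuous function up to a uniform error $o(1)$.

\begin{lemma}\label{tail}
  For both generators $|\av{x_j\,|\,\sigma}|=o(1/L)$. Moreover, there is
  a constant $\delta_*>0$ such that a unit at free distance
  $D_t\le\delta\le\delta_*$ from the asking unit has the output
  $-\sigma$ with probability at most $C\rme^{-c/(\delta^2+\eta)}$.
\end{lemma}

\section{Synchronization}\label{sec:sync}

The protocol is meant to be run where the overlap of the partners
approaches one on the time scale $L^2$. We express this as follows:
\begin{itemize}
\item[(S)] For each $\varepsilon>0$ there is an $s$ such that, with high
  probability, $\rho_k^{AB}\ge1-\varepsilon$ for all $k$ at time
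  $\lfloor sL^2\rfloor$.
\end{itemize}
We first prove (S) for uniform queries with $K=3$ and $\alpha\ge0.36$.
Then we show, for both generators, that nearby networks become
identical.

For a quantity $f(t)\in[0,1]$ the function
$s\mapsto L^{-2}\sum_{t<sL^2}f(t)$ is Lipschitz up to an error $L^{-2}$.
So finitely many such functions converge jointly in law along
subsequences of $L$. By Skorokhod's representation we may take this
convergence, and that of the vanishing error terms, to be almost sure.
We call the derivative of the limit the \emph{rate} of $f$. Replacing
$f(t)$ by its expectation given the past changes the function by a
martingale of size $O(1/L)$, and therefore leaves the rate unchanged. It
suffices to prove our claims for every such limit. \ref{app:w} shows how
rates determine overlaps.

\begin{lemma}\label{limit}
  If $a$ and $b$ both have the rate $\nu$ and $ab$ has the rate $\chi$,
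  then $\Gamma_{\lfloor sL^2\rfloor}$ converges, locally uniformly in
  $s$, to a functional $\Gamma_s[\nu,\chi]$. It vanishes for $\chi=0$,
  is invariant under reparametrization of time, and satisfies
  \begin{eqnarray}
    \Gamma_s[\nu,\chi]-\Gamma_s[\nu,\tilde\chi]
      \le3\int_0^s(\chi-\tilde\chi)_+\,\rmd s', \label{lip}\\
    \Gamma_s[1/2,r/2]\ge\Lambda(r)-C\rme^{-cs},\qquad
    \Lambda(r)=\frac{5r(4-3r)}{24-18r-r^2}, \label{Lambda}
  \end{eqnarray}
  for constant $r\in[0,1]$.
\end{lemma}

For uniform queries, lemma~\ref{gauss} gives the known relation
\cite{EK,RKK}
\begin{equation}
  \gamma_k=\av{\sigma_k^A\sigma_k^B}=\gamma(\rho_k^{AB}),\qquad
  \gamma(\rho)=2\Phi\!\left(\frac{h_0\rho}{\sqrt{1-\rho^2}}\right)-1,
\end{equation}
where $\Phi$ is the standard normal distribution function. Reversing all
fields of one unit $l\ne k$ preserves the Gaussian law and the event
$\tau^A=\tau^B$, but reverses $\tau^A$. With
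$\gamma_k'=\prod_{l\ne k}\gamma_l$, the rates of $a_k$, $b_k$ and
$a_kb_k$ are therefore given by
\begin{equation}\label{rates}
  \nu=\frac{1+\gamma_k\gamma_k'}{4},\qquad
  \frac{\chi_k}{\nu}=\frac12\left(1+
    \frac{\gamma_k+\gamma_k'}{1+\gamma_k\gamma_k'}\right).
\end{equation}
All overlaps are nonnegative by \eref{lip}. Hence $\nu\ge1/4$, and
$\chi_k/\nu$ increases with each overlap and with $\alpha$.

Let $K=3$ and $\alpha\ge0.36$, and suppose that all three overlaps are
at least $\rho$ after some time $s_0$. From then on
$\chi_k\ge r(\rho)\nu$, where
\begin{equation}
  1-r(\rho)=\frac{(1-\gamma)^2}{2(1-\gamma+\gamma^2)}
\end{equation}
and $\gamma=\gamma(\rho)$ is evaluated at $\alpha=0.36$. By \eref{lip}
we only lower the overlap if we replace $\chi_k$ by zero before $s_0$
and by $r(\rho)\nu$ afterwards. A change of time and \eref{Lambda} then
show that, after a deterministic delay, all overlaps stay above any
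given number smaller than $\Theta(\rho)=\Lambda(r(\rho))$.

\begin{table}
\caption{\label{tab}Values of the explicit function $\Theta$, rounded
  down. Each exceeds the next argument, and the last exceeds $0.95$.}
\begin{indented}\item[]
\begin{tabular}{@{}llllllllll}
\br
$\rho$   &0   &.42 &.54 &.60 &.64 &.67 &.69 &.71 &.728\\
$\Theta$ &.423&.549&.607&.643&.671&.694&.711&.729&.746\\
\mr
$\rho$   &.745&.762&.78 &.80 &.824&.85 &.88 &.92 &\\
$\Theta$ &.763&.781&.801&.825&.855&.890&.930&.977&\\
\br
\end{tabular}
\end{indented}
\end{table}

Iterating along \tref{tab} leads from $\rho=0$ to $\rho=0.95$. Beyond
this value we use $1-\Lambda(r)\le2(1-r)\le\frac43(1-\gamma)^2$ and
$2\Phi(-z)\le\rme^{-z^2/2}$, which give
\begin{equation}
  1-\Theta(\rho)\le\case43\,\rme^{-0.179/(1-\rho)}\le\case34(1-\rho).
\end{equation}
This proves (S) in the stated range.

We turn to the last stage, for either generator and any $K\ge2$.
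\ref{app:w} provides a window length $T_0=C_0L^2$, with an integer
$C_0\ge1$, such that
\begin{equation}\label{window}
  D_{t+T_0}\le\case14D_t+4\sqrt J/L
\end{equation}
whenever $a$ has at least $T_0/8$ moves in the window and differs from
$b$ in at most $J$ of its steps. With $1$ in place of $\frac14$, this
holds for every interval and any number of moves.

\begin{lemma}\label{capture}
  There are constants $\delta_0,c_1,C_1>0$ with the following property.
  Consider A, B and possibly a third network which uses the
  \emph{simple rule} $e_k=\ind\{\sigma_k^E=\tau^A=\tau^B\}$ from a fixed
  time $t_1=O(L^2)$ on. Suppose that, with high probability, all their
  free distances at time $t_1$ are at most $\delta_0$. Then, with high
  probability, $t_\mathrm{sync}\ge c_1L^2\ln L$, the networks agree at
  $t_\mathrm{sync}$ in all but a fraction $L^{-c}$ of the weights, and
  they are identical at time $C_1L^2\ln L$.
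\end{lemma}

\noindent\emph{Proof.} Call a step \emph{faulty} if some hidden bit of
some network differs from that of the asking partner. Divide the time
after $t_1$ into windows $i=0,1,\dots$ of length $T_0$, and put
$\delta_i=2^{-i}\delta_0$ and $J_i=(\delta_iL/16)^2$. Window $i$ is
\emph{good} if it has at most $J_i$ faulty steps and every unit moves at
least $T_0/8$ times. By \eref{window}, all distances are at most
$\delta_i$ after $i$ good windows.

In the next window they stay below $2\delta_i$ as long as there have
been at most $J_i$ faults. During that time a fault has conditional
probability at most $u_i=C\rme^{-c/(\delta_i^2+\eta)}$, by
lemma~\ref{tail}. The asking partner has $\sigma_k=\tau$ with
probability $1/2$, independently in each step, and $J_i\le T_0/8$. So
window $i$ is the first bad one with probability at most
\begin{equation}
  \Pr\{\mathrm{Bin}(T_0,u_i)>J_i\}+K\rme^{-cT_0}.
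\end{equation}
Choose $\delta_0$ so small that $T_0u_i\le J_i/2$ whenever
$\delta_i^2\ge\eta$. For fixed $i$ the binomial term then tends to zero
by Chebyshev's inequality. For all $i$ with $\delta_i^2\ge\eta$,
Markov's inequality bounds it by the summable sequence
$C\delta_i^{-2}\rme^{-c/\delta_i^2}$. For the other windows it is at
most $CT_0\rme^{-c/\eta}$. By dominated convergence, all windows are
good with high probability. For $i\ge\log_2\ln L$ we have
$u_i\le C\rme^{-c\ln^2L}$. Thus, with high probability, no fault occurs
after a time $t_2=O(L^2\ln\ln L)$.

Without faults, component $(k,j)$ of every network is driven by the same
walk $Z$. Its increments are $\ind\{\sigma_k=\tau\}\tau x_{k,j}$,
defined by the bits of the asking partner alone. They have conditional
second moment $1/2$ and conditional mean $o(1/L)$. Therefore, starting
from $Z=0$ at any time, $Z^2-t/4$ is a submartingale until $|Z|=2L$. So
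this value is reached within $32L^2$ steps with probability at least
$1/2$. At that moment all copies of the weight lie at the same boundary,
and they stay equal afterwards. The expected fraction of components for
which this has not happened by time $t$ is at most
$2^{-\lfloor(t-t_2)/32L^2\rfloor}$.

Finally, \eref{private} and lemma~\ref{free} give
$|\bi{w}^A-\bi{w}^B|^2/NQ\ge2\lambda_t-C\eta>0$ for $t\le c_1L^2\ln L$,
if $c_1$ is small. Markov's inequality at the times $c_1L^2\ln L$ and
$C_1L^2\ln L$ completes the proof. \hfill\opensquare

\section{Security}

According to lemma~\ref{capture}, E only has to come within a fixed
distance of the partners. Afterwards the queries suppress her errors as
efficiently as theirs.

We begin with uniform queries. E chooses her moves by tossing coins. She
also stores the distribution $\mu_{k,j}$ of each of her weights, taken
over her initial state and her coins. Let $\bar{\bi{w}}_k$ be the vector
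of their means, and put
\begin{equation}
  \omega_k=\frac{\bar{\bi{w}}_k\cdot\bi{x}_k}{\sqrt{NQ}},\qquad
  q_k=\frac{|\bar{\bi{w}}_k|^2}{NQ}.
\end{equation}
She treats $h_k^A$ as a Gaussian with mean $\omega_k$ and variance
$1-q_k$, giving up if $q_k\ge1$. Accordingly she assigns to
$\sigma_k^A=\sigma$ the weight
\begin{equation}\label{prior}
  P_k(\sigma)=\left\{\begin{array}{ll}
    \exp(\sigma h_0\omega_k/(1-q_k)) & \mbox{if A asks,}\\
    \Phi(\sigma\omega_k/\sqrt{1-q_k}) & \mbox{otherwise.}
  \end{array}\right.
\end{equation}
After hearing the outputs she sets $e_k=1$ with probability
\begin{equation}\label{post}
  p_k=\ind\{\tau^A=\tau^B\}\,
  \frac{\sum'\ind\{\sigma_k=\tau^A\}\prod_lP_l(\sigma_l)}
       {\sum'\prod_lP_l(\sigma_l)} ,
\end{equation}
where $\sum'$ runs over all $(\sigma_1,\dots,\sigma_K)$ with product
$\tau^A$. The new $\mu_{k,j}$ is a mixture of the old one, with weight
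$1-p_k$, and its image under $w\mapsto[w+\xi_{k,j}]$. One step costs
$O(NL)$ operations, and $p_k$ depends on public data only.

We claim that for every fixed $s_*$, in probability,
\begin{equation}\label{clone}
  \max_{t\le s_*L^2}\Delta\to0,\qquad
  \Delta=\sum_k\left(|\rho_k^{EB}-\rho_k^{AB}|
    +|\rho_k^{EA}-q_k|\right).
\end{equation}
The proof shows that the dynamics preserves $\Delta=0$ and that
deviations grow at a bounded rate.

Introduce a second copy $E'$ with its own initial state and coins, and
pass to a limit as in \sref{sec:sync}. The rates of $e_k$, $e_kb_k$,
$e_ka_k$ and $e_ke_k'$ equal those of $p_k$, $p_kb_k$, $p_ka_k$ and
$p_k^2$. The reversal used for \eref{rates} maps $p_k$ to
$\ind\{\tau^A=\tau^B\}-p_k$, so all four networks move with the same
rate $\nu$. By lemmas~\ref{free} and \ref{limit} the limiting overlaps
are functionals of these rates. In particular, they are unchanged by
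averaging over the initial states and coins of $E$ and $E'$. Hence
$q_k=\rho_k^{EE'}$, and $\bar{\bi{w}}_k$ has the overlaps $\rho_k^{EA}$
and $\rho_k^{EB}$ with the partners. The same averaging, applied to
\eref{private}, gives $q_k\le1-\lambda+o(1)$ with
$\lambda=\rme^{-C(1+s_*)}$, so E does not give up.

One step is thus described by lemma~\ref{gauss}, with the covariance
$\Sigma_k$ of $(h_k^A,h_k^B,\omega_k)$ given below. We compare it with
$\tilde\Sigma_k$:
\begin{equation}\fl
  \Sigma_k=\left(\begin{array}{ccc}
    1&\rho_k^{AB}&\rho_k^{EA}\\
    \rho_k^{AB}&1&\rho_k^{EB}\\
    \rho_k^{EA}&\rho_k^{EB}&q_k\end{array}\right),\qquad
  \tilde\Sigma_k=\left(\begin{array}{ccc}
    1&\rho_k^{EB}&q_k\\
    \rho_k^{EB}&1&\rho_k^{EB}\\
    q_k&\rho_k^{EB}&q_k\end{array}\right).
\end{equation}
Under $\tilde\Sigma_k$ the residual $h_k^A-\omega_k$ has variance
$1-q_k$ and is independent of both $\omega_k$ and $h_k^B$. Given all
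$\omega_l$ and $h_l^B$, the bits $\sigma_k^A$ are therefore independent,
with probabilities proportional to \eref{prior}. This holds whichever
partner asks. Consequently $p_k$ is the expectation of $a_k$ given
$\tau^A$ and all $\omega_l,h_l^B$. These data determine $b_k$ and $p_k$,
so
\begin{equation}\label{zero}
  \av{(a_k-p_k)b_k}_{\tilde\Sigma}
  =\av{(a_k-p_k)p_k}_{\tilde\Sigma}=0 .
\end{equation}
In words, B's secret fields tell nothing about A's move that E does not
know.

Next we bound these two averages under $\Sigma$. Let $\bar W$ be the
average of the free walk $W^e$ over its starting point and coins, with
the sequence $p_k$ fixed. It is a function of $\xi$ alone. The matrices
$\Sigma_k$ and $\tilde\Sigma_k$ are the limiting covariances of
$(W^a,W^b,\bar W)/\sqrt Q$ and $(W^e,W^b,\bar W)/\sqrt Q$. By
\eref{private}, both remain positive semidefinite after subtracting
$\mathrm{diag}(\lambda,\lambda,0)$. Along the segment between them we
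may thus write $h_k^A$ and $h_k^B$ as Gaussians $g_k^A$ and $g_k^B$ plus
independent noises of variance $\lambda$.

Integrate out these noises. Each average in \eref{zero} becomes a finite
sum, over the hidden bits of A and B, of unconditioned Gaussian averages
of products. A unit of the asking partner contributes the factor
\begin{equation}
  \frac{\Phi'((h_0-\sigma g)/\sqrt\lambda)}{2\sqrt\lambda\,\Phi'(h_0)},
\end{equation}
and any other unit contributes $\Phi(\sigma g/\sqrt\lambda)$. These
factors and their derivatives are bounded. The remaining factor is a
polynomial in the ratio in \eref{post}. Its derivative with respect to
$\omega_l$ is at most $C(1+|\omega_l|)$ in modulus, because this is true
of $\ln P_l$.

Price's theorem \cite{Price} states that the derivative of a Gaussian
average $\av F$ with respect to an off-diagonal covariance is the
average of the corresponding mixed second derivative of $F$. Along our
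segment only the covariances of $g_k^A$ with $g_k^B$ and with $\omega_k$
vary. Together with \eref{zero} this yields
\begin{equation}
  |\av{(a_k-p_k)b_k}_\Sigma|+|\av{(a_k-p_k)p_k}_\Sigma|\le C\Delta ,
\end{equation}
where $C$ depends on $s_*$. Averaged over odd and even steps, the first
bracket is the difference of the rates $\chi$ for the pairs $AB$ and
$EB$. The second is the difference for $EA$ and $EE'$. Now \eref{lip}
gives $\Delta(s)\le C\int_0^s\Delta\,\rmd s'$, and Gronwall's inequality
implies $\Delta=0$. This proves \eref{clone}. The argument does not use
(S), and it covers random inputs as well.

If (S) holds, \eref{clone} and the triangle inequality provide a time
$t_1=\lfloor sL^2\rfloor$ at which all distances between A, B and E are
below $\delta_0$ with high probability. E switches to the simple rule at
that time, and lemma~\ref{capture} applies.

Layered queries can be attacked more directly. As shown in \ref{app:q},
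they satisfy
\begin{equation}\label{layers}
  |S_L-\sigma\alpha\sqrt N|\le1,\qquad |S_l|\le3\quad(l<L).
\end{equation}
The field is thus carried by the weights at the boundaries. But these
weights have recently moved outwards, in directions which are public. E
exploits this by computing
\begin{equation}
  Y_k=\frac{\bi{v}_k\cdot\bi{x}_k(t)}{\sqrt N},\qquad
  v_{k,j}=\sum_{m=1}^{R}\frac{\xi_{k,j}(t-m)}{\sqrt m},\qquad
  R=\lceil\ln L\rceil ,
\end{equation}
and setting $e_k=\ind\{\sgn Y_k=\tau^A=\tau^B\}$.

Suppose that A asks; the other case is symmetric. For a free walk let
$z_1,\dots,z_i$ be the signs of its last $i\le R$ moves, latest first,
and let $Z_i=z_1+\dots+z_i$. Follow the condition $W^a(t)\ge L$
backwards. Before these moves it reads $W^a\ge L-Z_i$, and it is
impossible if the threshold has passed $L$ on the way. Since the walk is
uniform before these moves,
\begin{equation}
  \Pr\{W^a(t)=L\,|\,z_1,\dots,z_i\}
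  =\frac{1+Z_i}{n}\,\ind\{Z_1,\dots,Z_{i-1}\ge0\}.
\end{equation}
Multiplying by $z_i$ and averaging, we obtain
\begin{equation}\label{leak}\fl
  \av{z_i\,|\,W^a(t)=L}=\Pr\{Z_1,\dots,Z_{i-1}\ge0\}
  =2^{1-i}{i-1\choose\lfloor(i-1)/2\rfloor}\ge\frac1{2\sqrt i}.
\end{equation}
Signs of steps without a move are independent of $W^a(t)$, and a move at
time $t-m$ has $i\le m$. Lemma~\ref{free} transfers \eref{leak} to the
real network, because $L\eta R\to0$. It also gives
$|\bi{v}_k|^2\le2N\ln R$. With \eref{layers} and the formula \eref{mean}
for the mean, we find
\begin{equation}\label{signal}
  \av{\sigma_kY_k}\ge\frac\alpha2\sum_{m=1}^R\frac{a_k(t-m)}m-o(1).
\end{equation}

Assume (S), and choose $t_0=O(L^2)$ so that lemma~\ref{capture} applies
to A and B from $t_0$ on. Consider a fixed number $I$ of the windows in
its proof. Until a window turns out to be bad, each unit of each partner
moves with conditional probability at least $1/2-u_i\ge1/4$. The
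martingale part of the sum in \eref{signal} has bounded variance. So for
each $t\ge t_0+R$ in these windows the sum exceeds $\frac18\ln R$ with
probability $1-o(1)$. In that case the tail bound \eref{subg} shows that
$\sgn Y_k\ne\sigma_k$ has probability at most $2R^{-c}$.

With high probability E therefore misreads only $o(L^2)$ queries, and in
window $i$ her moves differ from those of either partner in at most
$J_i+o(L^2)$ steps. Starting from $D\le2$, iteration of \eref{window}
bounds her distances at time $t_1=t_0+IT_0$ by
$2\cdot4^{-I}+2^{-I}\delta_0+o(1)$. This is less than $\delta_0$ for
large $I$. She switches to the simple rule at $t_1$, and
lemma~\ref{capture} applies again. We have proved the main result.

\begin{theorem}
  Let $K\ge2$, $H=\alpha L$ with $\alpha>0$, and
  $N=\lceil L^\kappa\rceil$, where $\kappa>2$ for uniform and $\kappa>5$
  for layered queries. If (S) holds, there is a passive attack with
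  $O(NL)$ operations per step such that
  \begin{equation}
    \lim_{L\to\infty}P_E=1 .
  \end{equation}
  More precisely, with high probability $t_\mathrm{sync}$ is of order
  $L^2\ln L$, and at that time E knows all but a fraction $L^{-c}$ of
  the weights exactly. If the exchange is run for $C_1L^2\ln L$ steps,
  she knows the whole key. For uniform queries, $K=3$ and
  $\alpha\ge0.36$, condition (S) is satisfied.
\end{theorem}

The last range contains the interval $0.36<\alpha<0.38$ which \cite{RKK}
identified as secure against cooperating attackers.

\section{Conclusions}

Queries defeat the geometric, majority and genetic attacks in
simulations, but they do not make the key exchange secure. The published
generator discloses almost all hidden bits. Uniform queries do not help,
because an attacker who stores one distribution per weight stays as
close to B as A does. Once she is close, the queries lock her to the
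key. For the network sizes considered here, no fixed choice of $K$,
$\alpha$ or one of the three learning rules combines synchronization on
the time scale $L^2$ with security.

Some questions are left open. We have no useful estimate of the depth
from which the attacks become effective, and smaller networks are not
covered. For layered queries, (S) is supported by the simulations in
\cite{RKK,RKNK} but is not proved here. If the partners stop exactly at
$t_\mathrm{sync}$, our bound still allows a vanishing fraction of wrong
weights. Finally, for random inputs \eref{clone} shows that E keeps up
with the partners for all times of order $L^2$, but our treatment of the
last stage needs queries.

\appendix

\section{Statistics of queries}\label{app:q}

Let $\bi{w}$ be regular. For $|\theta|\le\pi/2$ we have
\begin{equation}\label{sine}
  \sum_j\sin^2(\theta w_j)\ge cN\min(1,L^2\theta^2).
\end{equation}
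For $|\theta|\le1/L$ this follows from $|\sin y|\ge2|y|/\pi$. Otherwise
the average of $\sin^2(\theta w)$ over uniform weights is
$\frac12(1-\sin(n\theta)/(n\sin\theta))\ge\frac12(1-\pi/4)$.

Denote averages over random inputs by $\av{\cdot}_0$, and take
$\sigma=1$ by symmetry. Since $\bi{w}\cdot\bi{x}-\ell$ is even,
\begin{equation}\label{fourier}\fl
  \av{\rme^{\rmi\bi{y}\cdot\bi{x}}\ind\{\bi{w}\cdot\bi{x}=\ell\}}_0
  =\frac1\pi\int_{-\pi/2}^{\pi/2}\rme^{-\rmi\theta\ell}
   \prod_j\cos(\theta w_j+y_j)\,\rmd\theta .
\end{equation}
Let $y_j=O(N^{-1/2})$. Because
$\sin^2(\theta w+y)\ge\frac12\sin^2(\theta w)-y^2$, the modulus of the
product is at most $C\exp(-cN\min(1,L^2\theta^2))$. Substitute
$\theta=\phi/\sqrt{NQ}$. For fixed $\phi$ the product equals
$\exp(-\frac12|\theta\bi{w}+\bi{y}|^2+o(1))$. By dominated convergence,
$\bi{y}=0$ gives
\begin{equation}\label{local}
  \av{\ind\{\bi{w}\cdot\bi{x}=\ell\}}_0=(2\Phi'(h_0)+o(1))/\sqrt{NQ}.
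\end{equation}
This is the density bound for uniform queries. Likewise the ratio of
\eref{fourier} and \eref{local} converges to the characteristic function
of the conditioned Gaussian, which proves lemma~\ref{gauss}.

Inserting $x_j$ into the average replaces one cosine by a sine of
modulus at most $L|\theta|$. The integral is then $O(1/LN)$, so the bias
of $x_j$ is $O(N^{-1/2})=o(1/L)$.

For the error probability let $\bi{v}$ be the other weight vector minus
$\bi{w}$. Lemma~\ref{free} gives $|\bi{v}|^2\le d^2L^2N$ with
$d^2=\delta^2+4\eta$. A wrong output requires
$|\bi{v}\cdot\bi{x}|\ge\alpha L\sqrt N-1$. Tilt the random inputs by
$\rme^{\beta\bi{v}\cdot\bi{x}}$ with $\beta=\pm\alpha/(2d^2L\sqrt N)$.
Then $|\beta v_j|\le1$ for large $L$, and the characteristic function of
$w_jx_j$ has squared modulus $1-\sin^2(\theta w_j)/\cosh^2(\beta v_j)$.
By \eref{sine}, the tilted probability of $\bi{w}\cdot\bi{x}=\ell$ is at
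most $C/(L\sqrt N)$. Division by \eref{local} shows that a query
satisfies
$\av{\rme^{\beta\bi{v}\cdot\bi{x}}}\le C\rme^{\beta^2|\bi{v}|^2/2}$.
Markov's inequality bounds the error probability by
$C\rme^{-\alpha^2/8d^2}$. This is lemma~\ref{tail} for uniform queries.

For layered queries $\eta=o(1/L)$, so each layer $|w_j|=l\ge1$ has
$(2+o(1))N/n\gg\sqrt N$ elements. Only parity then restricts $S_l$, and
the remainder after layer $l$ is at most $l$ in modulus. This gives
\eref{layers} and $|\bi{w}\cdot\bi{x}-\sigma H\sqrt N|\le1$. For random
inputs the prescribed value of $S_l$ has probability at least
$c/\sqrt N$ if $l<L$, and at least $\rme^{-CL}/N$ if $l=L$. The density
bound follows. The bias of an input is $O(L/\sqrt N)=o(1/L)$.

For any vector $\bi{v}$, let $\bar v_l$ be the average of $\sgn(w_j)v_j$
over layer $l$. Given the sums $S_l$,
\begin{eqnarray}
  \av{\bi{v}\cdot\bi{x}}=\sum_lS_l\bar v_l, \label{mean}\\
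  \Pr\{|\bi{v}\cdot\bi{x}-\av{\bi{v}\cdot\bi{x}}|\ge y\}
    \le2\rme^{-y^2/4|\bi{v}|^2}. \label{subg}
\end{eqnarray}
To see \eref{subg}, note that the variables $\sgn(w_j)x_j$ are randomly
permuted within each layer, while inputs with $w_j=0$ are independent.
Such variables are negatively associated \cite{JP}. Thus the mean of a
product of positive functions of distinct variables, all increasing or
all decreasing, is at most the product of the means. Split the
coefficients by sign, and use the Cauchy--Schwarz inequality and
Hoeffding's lemma. The centred moment generating function is then at
most $\rme^{\beta^2|\bi{v}|^2}$, which implies \eref{subg}.

Take again for $\bi{v}$ the difference of the weight vectors. By
lemma~\ref{free}, $\bar v_L=M(L)-L+o(L)$, where
$M(l)=\av{W^b\,|\,W^a=l}$ and $a$ belongs to the asking partner. We show
in \ref{app:w} that $M$ is nondecreasing. Averaging
$L-M(L)\le L/8+|l-M(l)|$ over $l\ge7L/8$ gives
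$0\le L-M(L)\le L/8+C\delta L$. For small $\delta_*$ the mean
\eref{mean} is therefore at most $\alpha L\sqrt N/3$ in modulus. Now
\eref{subg} with $y=\alpha L\sqrt N/2$ completes the proof of
lemma~\ref{tail}.

\section{Free walks}\label{app:w}

A clipped walk is the reflection of its driving path at two boundaries.
This map is Lipschitz with constant $2$ in the supremum norm
\cite{KLRS}.

To prove \eref{window}, start a third walk at $W^b(t)$ and give it the
moves $a$. Its distance from $W^a$ never increases, and it vanishes once
the driving path has covered a range $2L$. That event is independent of
the past and has probability at least $15/16$ for large $C_0$. This
accounts for the first term. The driving paths of the third walk and of
$W^b$ differ by a simple random walk of at most $J$ steps. By Doob's
inequality its maximal modulus has root mean square at most $2\sqrt J$,
which gives the second term.

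In the setting of lemma~\ref{limit}, the functional central limit
theorem applies to the two driving paths divided by $L$. The limit is a
Gaussian process with independent increments, variances $\nu\,\rmd s$
and covariance $\chi\,\rmd s$. Let $X,X'$ be the reflections of its
components in $[-1,1]$, with independent uniform starting points.
Continuity of reflection gives convergence to
$\Gamma_s[\nu,\chi]=3\av{X_sX_s'}$. The statements about $\chi=0$ and
changes of time follow at once.

Approximate $X$ on a fine grid by adding the Gaussian increments and
clipping after each of them. The result has a derivative in $[0,1]$ with
respect to every increment, and the same holds for $X'$. By Price's
theorem, applied after smoothing, the derivative of $\av{X_sX_s'}$ with
respect to the covariance of a pair of increments lies in $[0,1]$.
Interpolating between $\tilde\chi$ and $\chi$ and refining the grid
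proves \eref{lip}.

For \eref{Lambda} we use the duality between reflection and absorption
\cite{Sieg}. Put $U(y)=(y+L+1)/n$ and
$G_t(y,z)=\Pr\{W^a\le y,W^b\le z\}-U(y)U(z)$. This function vanishes at
$t=0$ and whenever $y$ or $z$ equals $-L-1$ or $L$. For $-L\le y<L$ the
conditions $[w]\le y$ and $w\le y$ are equivalent. Hence, in the
interior,
\begin{equation}\fl
  G_{t+1}(y,z)=\case12G_t(y-a,z-b)+\case12G_t(y+a,z+b)+\frac{ab}{n^2},
  \qquad Q\Gamma_t=\sum_{y,z}G_t(y,z).
\end{equation}
Choose $(a,b)$ independently in each step, with probability $r/2$ for
each of $(0,0)$ and $(1,1)$, and $(1-r)/2$ for each of the other values.
This realizes the rates $1/2$ and $r/2$. The averaged recursion reads
$G_{t+1}=\mathcal PG_t+r/2n^2$, where $\mathcal P$ is the symmetric
kernel of a walk absorbed at the boundary. Its survival probability is
at most $C\rme^{-ct/L^2}$. Up to an error of this size, the averaged
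overlap is therefore
\begin{equation}\label{var}
  \frac{r}{2n^2Q}\,(1,(1-\mathcal P)^{-1}1)\ge
  \frac{r}{2n^2Q}\,\frac{(1,f)^2}{(f,(1-\mathcal P)f)} .
\end{equation}
Here $(\cdot,\cdot)$ is the scalar product on the lattice, and the
Cauchy--Schwarz inequality allows any $f$ vanishing on the boundary. For
a Lipschitz, piecewise smooth $f$ on the unit square, sampled at
$(U(y),U(z))$, the right-hand side tends to
$24r(\int f)^2/\mathcal E(f)$, where
$\mathcal E(f)=\int(f_y^2+f_z^2+2rf_yf_z)$. We combine the trial
functions $y(1-y)z(1-z)$ and $\min(y,z)-yz$. Their integrals and the
matrix of $\mathcal E$ are
\begin{equation}
  \bi{m}=\left(\begin{array}{c}1/36\\1/12\end{array}\right),\qquad
  \mathcal E=\left(\begin{array}{cc}
    1/45&(6-r)/90\\(6-r)/90&(2-r)/6\end{array}\right).
\end{equation}
The best combination gives
$24r\,\bi{m}\cdot\mathcal E^{-1}\bi{m}=\Lambda(r)$, which proves
\eref{Lambda}.

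It remains to show that $M$ is nondecreasing. As $W^a$ is uniform, it
suffices that $F_t(y,z)=\Pr\{W^a=y,W^b\le z\}$ is nonincreasing in $y$.
This is clear for $t=0$ and for $z\in\{-L-1,L\}$, and it is preserved by
steps with $a=0$. For $a=1$ and $-L\le z<L$ we have
\begin{equation}
  2F_{t+1}(y,z)=F_t(y-1,z-b)+F_t(y+1,z+b).
\end{equation}
At the boundaries, $F_t(L+1,z+b)$ stands for $F_t(L,z-b)$, and
$F_t(-L-1,z-b)$ stands for $F_t(-L,z+b)$. Because $F_t$ is nondecreasing
in $z$, both terms remain nonincreasing in $y$ with these conventions.
The claim follows by induction.

\end{document}
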